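# Screened higher criticism attains the detection boundary for rare and weak hazard deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when rare and weak excess hazard can be detected in two-sample survival data. Kipnis, Galili and Yakhini gave a phase transition curve $\rho(\beta)$ for tests that combine hypergeometric p-values. We first screen the time intervals by their pooled event counts and then apply higher criticism. The resulting test controls its level in finite samples for every baseline hazard and under unequal non-informative censoring. When the baseline varies slowly, it is powerful above $\rho(\beta)/2$, and below this curve all tests are powerless, even if the baseline is known. For overdispersed baselines we find the exact boundary, which in balanced designs moves from $\rho(\beta)/2$ to $\rho(\beta)$, and we show that $\rho(\beta)$ is the minimax boundary over unrestricted baselines. The same test attains all these curves. A Hellinger criterion extends its optimality to logarithmic, bounded and vanishing event counts. The power guarantees also hold under permutation calibration.

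## 1 Introduction

### 1.1 Survival data with rare hazard deviations

A control group $x$ and a treatment group $y$ are followed over $T$ time intervals. Their hazards agree except in a few unknown intervals, where the hazard of Group $y$ is larger. Kipnis, Galili and Yakhini (2026a), henceforth KGY, proposed to detect such an effect by the higher criticism of hypergeometric p-values, one from each interval. In their model, a fraction $T^{-\beta}$ of the intervals is affected with intensity $r$. Their main theorem states that this test is asymptotically powerful when $r$ exceeds

$$
\rho(\beta)=\begin{cases}2(\beta-1/2), & 1/2<\beta<3/4,\\ 2(1-\sqrt{1-\beta})^2, & 3/4\le\beta<1.\end{cases}\tag{1}
$$

Their converse covers tests that use only the randomized p-values. Both results assume balanced groups of size $T^{1+o(1)}$, no censoring, and many more than $\log T$ events per interval. KGY leave open the low-risk regime and the power under permutation calibration.

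A hypergeometric test conditions on the total number of events in its interval, and so discards that number. Yet an excess hazard raises the total in the very intervals where it lowers the p-value. We show that using the totals halves the boundary (1) whenever the baseline can be predicted from its recent past. For a departure of given size, $r$ is proportional to the number of subjects, so half as many subjects are needed. Validity does not depend on the prediction being right.

### 1.2 Existing methods and rare effects

The curve $\rho(\beta)/2$ is the detection boundary for sparse normal means (Ingster, 1997), which higher criticism attains (Donoho and Jin, 2004). One-sample Poisson boundaries are due to Arias-Castro and Wang (2015) for high and low counts, and to Chan (2023) for logarithmic counts. Cai and Wu (2014) analyze general sparse mixtures through the Hellinger distance.

For two Poisson samples with unknown means, Donoho and Kipnis (2022) obtained (1) for higher criticism at high counts, and a larger curve at low counts. Kipnis (2021) showed that (1) is optimal among tests based on the randomized p-values. A recent implementation of the KGY test (Kipnis, Galili and Yakhini, 2026b) calibrates it by permutation.

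Two works are closest to our approach.

- Chan (2023) restricts higher criticism to cells with large total counts and proves that this is optimal in his model. There the totals are i.i.d. with the same law under both hypotheses, so they only indicate which cells are precise. Here they carry part of the signal and must be compared with an unknown, time-varying baseline.
- Huang (2020) shows that a two-sample higher criticism test attains the one-sample boundary when each sample is i.i.d. That null hypothesis does not allow the baseline to change between coordinates.

Screening by a statistic that is independent of the p-value under the null is the independent filtering of Bourgon, Gentleman and Huber (2010). Stoepker et al. (2020) study higher criticism under permutation in a different model.

### 1.3 Setting

Let $a_t$ and $b_t$ be the numbers at risk in Groups $x$ and $y$ at the start of interval $t$. Let $X_t$ and $Y_t$ be the numbers of events in that interval. Censoring takes place at the ends of intervals. Put

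$$
m_t=a_t+b_t,\qquad K_t=X_t+Y_t,\qquad n=m_1,\qquad L=\log T,
$$

and assume $T\ge3$. We write $\mathrm{HyG}(m,b,k)$ for the number of marked items among $k$ drawn without replacement from $m$ items, of which $b$ are marked.

### 1.4 Method description

All thresholds are taken from the grid $\mathcal D=\{2^{-j}:0\le j\le\lceil L^2\rceil\}$.

#### 1.4.1 Hypergeometric p-values

Let $p_t$ and $p_t^+$ be the probabilities that $\mathrm{HyG}(m_t,b_t,K_t)$ is, respectively, at least $Y_t$ and greater than $Y_t$. In place of the indicator of $p_t\le u$ we use

$$
\psi_t(u)=\min\Big\{1,\frac{(u-p_t^+)_+}{p_t-p_t^+}\Big\}.\tag{2}
$$

This is the rejection probability of the exact size-$u$ test, or the fuzzy p-value of Geyer and Meeden (2005). Its conditional null mean is exactly $u$, however small the counts, and computing it requires no randomization.

#### 1.4.2 Screening

A *pilot* $\hat\lambda_t$ is a guess of the baseline hazard made before interval $t$. We use $2|\mathcal D|$ pilots:

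- the constants $\hat\lambda_t\equiv\lambda$, for $\lambda\in\mathcal D$;
- the trailing control-group rates $\hat\lambda_t=\sum_{i=t-d}^{t-1}X_i\big/\sum_{i=t-d}^{t-1}a_i$, for $1/d\in\mathcal D$.

A trailing rate is set to $1$ if $t\le d$ or its denominator vanishes. Each pilot gives a screening score

$$
q_t=\Pr[\mathrm{Bin}(m_t,\hat\lambda_t)\ge k]\big|_{k=K_t}.\tag{3}
$$

#### 1.4.3 Higher criticism

The *screened higher criticism* statistic is

$$
\mathrm{SHC}_T=\max_{\hat\lambda}\ \max_{u,v\in\mathcal D}\ \frac{\sum_{t\in S}(\psi_t(u)-u)}{\sqrt{1+u|S|}},\qquad S=\{t:q_t\le v\}.\tag{4}
$$

The choice $v=1$ retains all intervals and gives a version of the KGY statistic.

#### 1.4.4 Critical test values

Put $c_\alpha=1+2\log(2|\mathcal D|^4/\alpha)$.

**Theorem 1.** *Suppose that, given the past, all subjects at risk in an interval fail independently with a common probability. Then $\Pr[\mathrm{SHC}_T>c_\alpha]\le\alpha$ for every $T\ge3$ and $\alpha\in(0,1)$. For any fixed data set, the same bound holds when the group labels are permuted uniformly at random.*

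The baseline may be arbitrary, and the two groups may be censored differently. The second assertion says that the permutation critical value never exceeds $c_\alpha$. Every power guarantee below therefore holds for the permutation test too.

### 1.5 Asymptotic power analysis

For a regular baseline, Theorem 2 compares (4) with the best test that knows all model parameters. It needs no calibration of the rarity or the size of the departures. Theorems 3 and 4 give explicit phase transitions. The table lists the high-count boundaries for balanced groups. Each is attained by (4), and no test improves on it.

| Baseline hazard | Detection boundary |
|---|---|
| Known | $\rho(\beta)/2$ |
| Unknown and regular | $\rho(\beta)/2$ |
| Regular trend with overdispersion $\tau^2$ | $\rho(\beta)(1+\tau^2)/(2+\tau^2)$ |
| Unrestricted (minimax) | $\rho(\beta)$ |

## 2 Power Analysis under Rare and Weak Departures

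### 2.1 Decay model

Each interval belongs to a set $I$ independently with probability $\epsilon$. Under $H_0$ we have $\epsilon=0$. Given $I$ and the past, the counts are independent, with

$$
X_t\sim\mathrm{Bin}(a_t,\lambda_t),\qquad Y_t\sim\begin{cases}\mathrm{Bin}(b_t,\lambda_t),&t\notin I,\\ \mathrm{Bin}(b_t,\lambda_t'),&t\in I.\end{cases}\tag{5}
$$

Survivors are then censored independently, with probabilities that may depend on the group and on $t$. The baseline $\lambda_t$ equals a deterministic sequence $\bar\lambda_t$, except in Section 2.4, where we also allow fluctuations around $\bar\lambda_t$. Let $\bar a_t,\bar b_t,\bar m_t$ be the expected numbers at risk under $H_0$ with baseline $\bar\lambda$.

KGY use Poisson counts in place of (5). The two models are asymptotically equivalent. Indeed, the Kullback–Leibler divergence of $\mathrm{Bin}(N,\lambda)$ from $\mathrm{Pois}(N\lambda)$ is at most $\lambda^2/(1-\lambda)$ (Kontoyiannis, Harremoës and Johnson, 2005, Theorem 1). By the chain rule, the divergence between the two models is at most $4\sum_t\lambda_t'^2$ when $\lambda_t\le\lambda'_t\le1/2$. This is $O(1/T)$ under the calibration of KGY, so our asymptotic conclusions hold in their model as well.

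### 2.2 Calibration

We let $T\to\infty$ and assume throughout that, for a constant $M$,

$$
n\to\infty,\qquad \min(\bar a_T,\bar b_T)\ge n/M,\qquad \max_t\bar\lambda_t\to0,\qquad 0<\lambda_t\le\lambda_t'\le1/2.\tag{6}
$$

We measure the roughness of the baseline by

$$
\omega=\sqrt{n/L}\,\max_{t<T}\Big|\sqrt{\bar\lambda_{t+1}}-\sqrt{\bar\lambda_t}\Big|.
$$

We call $\bar\lambda$ *regular* if one of the following holds.

- **(R1)** $\min_t n\bar\lambda_t\ge L/M$ and $\omega\to0$.
- **(R2)** $\max_t n\bar\lambda_t=o(L)$, $\max_t\bar\lambda_t\le M\min_t\bar\lambda_t$, and $\min_t\bar\lambda_t\ge T^{-M}$.

Condition (R2) concerns low counts and requires no smoothness.

The calibration of rare and weak departures is

$$
\epsilon=T^{-\beta},\quad \tfrac12<\beta<1,\qquad \sqrt{\lambda_t'}=\sqrt{\lambda_t}+\sqrt{\delta_t},\qquad \delta_t=(1+o(1))\frac{rL}{2\bar b_t},\tag{7}
$$

uniformly in $t$. Here $\delta_t$ may be a function of $\lambda_1,\dots,\lambda_t$. On this scale, $\omega\to0$ means that one step of the baseline is small compared with one departure. The high-count regime is

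$$
\min_t n\bar\lambda_t/L\to\infty,\qquad \max_t|\bar b_t/\bar m_t-\kappa|\to0\quad\text{for some }\kappa\in(0,1).\tag{8}
$$

The assumptions of KGY imply (6)–(8) with $\kappa=1/2$.

### 2.3 Asymptotic power of screened higher criticism

We call $\mathrm{SHC}_T$ *asymptotically powerful* if both error probabilities of the test $\mathrm{SHC}_T>c_{1/T}$ tend to zero. We say that *all tests are asymptotically powerless* if the total variation distance between the laws of the full data under $H_0$ and $H_1$ tends to zero. This includes tests that know the model parameters.

Our Hellinger distance has square $\int(\sqrt{dP}-\sqrt{dQ})^2$. Let $h_t$ be this distance between

$$
\mathrm{Bin}(b_t,\lambda_t)\quad\text{and}\quad(1-\epsilon)\mathrm{Bin}(b_t,\lambda_t)+\epsilon\,\mathrm{Bin}(b_t,\lambda_t').
$$

It measures the information in interval $t$ for someone who knows the baseline.

**Theorem 2.** *Assume (5) and (6) with $\lambda=\bar\lambda$. Let $\epsilon=\epsilon(T)\in[0,1]$ and $\lambda'$ be otherwise arbitrary.*

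1. *If $\sum_th_t^2\to0$ in probability under $H_0$, all tests are asymptotically powerless.*
2. *Suppose that $\bar\lambda$ is regular and that, for some $\eta>0$, we have $T^{-1}(\sum_th_t)^2\ge T^\eta$ with probability tending to one under $H_1$. Then $\mathrm{SHC}_T$ is asymptotically powerful.*

The two quantities in the theorem agree up to a factor $T^{o(1)}$ whenever $T^{1-o(1)}$ of the $h_t$ are within a factor $T^{o(1)}$ of the largest. In that case, not knowing the baseline and requiring validity for every baseline do not move the phase transition.

### 2.4 Phase transition at high counts

To pass from regular to rough baselines, fix $\tau\ge0$ and let

$$
\sqrt{\lambda_t}=\sqrt{\bar\lambda_t}+\frac{\tau\xi_t}{2\sqrt{\bar m_t}}.\tag{9}
$$

The unobserved $\xi_t$ are i.i.d. standard normal variables conditioned on $|\xi_t|\le3\sqrt{2L}$, and are independent of $I$. The fluctuation is shared by both groups, and it inflates the variance of $K_t$ by a factor of about $1+\tau^2$. Define

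$$
\rho_\tau(\beta)=\frac{1+\tau^2}{1+(1-\kappa)\tau^2}\cdot\frac{\rho(\beta)}2,\qquad \rho_\infty(\beta)=\frac{\rho(\beta)}{2(1-\kappa)}.\tag{10}
$$

**Theorem 3.** *Assume (5)–(8).*

1. *Under (9), all tests are asymptotically powerless if $r<\rho_\tau(\beta)$. If $r>\rho_\tau(\beta)$ and $\bar\lambda$ is regular, $\mathrm{SHC}_T$ is asymptotically powerful.*
2. *If $r>\rho_\infty(\beta)$, then $\mathrm{SHC}_T$ is asymptotically powerful for every deterministic baseline, regular or not.*
3. *If $r<\rho_\infty(\beta)$, there is a constant $A$ with the following property. For every test, the supremum of the sum of its two error probabilities, over deterministic baselines with $\max_t|\sqrt{\lambda_t}-\sqrt{\bar\lambda_t}|\le A\sqrt{L/n}$, is at least $1-o(1)$.*

Part 1 with $\tau=0$ gives the boundary $\rho(\beta)/2$ for every allocation $\kappa$. This is consistent with the converse of KGY, because (4) is not a function of the p-values alone.

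Part 3 shows that the regularity condition has the right order. Consider the high-count baselines with $\omega\le\omega_T$. Their minimax boundary is $\rho(\beta)/2$ if $\omega_T\to0$, and it is $\rho_\infty(\beta)$ if $\omega_T\to\infty$.

For example, let $\lambda_t=f(t/T)/T$, where $f$ ranges over a Hölder ball of exponent $\theta\in(0,1]$ and lies between two distinct positive constants.

- If $TL\ll n\ll T^{1+2\theta}L$, then $\omega\to0$ and the minimax boundary is $\rho(\beta)/2$. This range contains the sample sizes of KGY for every $\theta$.
- If $n\gg T^{1+2\theta}L$, the perturbations in part 3 change a constant $f$ by $o(T^{-\theta})$ at the grid points. Their linear interpolants stay in the ball, so the minimax boundary is $\rho_\infty(\beta)$.

### 2.5 Phase transitions at lower counts

Let $\mu_t=\bar b_t\lambda_t$ and $\mu_t'=\bar b_t\lambda_t'$. All orders of magnitude below are uniform in $t$.

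**Theorem 4.** *Assume (5) and (6) with a regular baseline $\lambda=\bar\lambda$. Let $\epsilon=T^{-\beta}$ with $1/2<\beta<1$, and suppose that $\epsilon\sum_t(\lambda_t'-\lambda_t)\to0$. In cases 1–3, $\mathrm{SHC}_T$ is asymptotically powerful if $\mathcal E>0$, and all tests are asymptotically powerless if $\mathcal E<0$.*

1. *Logarithmic counts. Suppose $\mu_t/L=\nu(t/T)+o(1)$ and $\mu_t'/L=\nu'(t/T)+o(1)$, for continuous functions $0<\nu<\nu'$ on $[0,1]$. Then*
$$
\mathcal E=\max_{0\le x\le1}\ \min_{1\le\gamma\le2}\big\{1-\gamma\beta+\nu'(x)^\gamma\nu(x)^{1-\gamma}-\gamma\nu'(x)+(\gamma-1)\nu(x)\big\}.
$$
2. *Bounded counts. Suppose $\mu_t\asymp1$ and $\mu_t'\asymp L^\vartheta$, with $0<\vartheta<1$. Then $\mathcal E=\vartheta-\beta$.*
3. *Vanishing counts. Suppose $\mu_t\asymp T^{-\zeta}$ and $\mu_t'\asymp T^{-\zeta'}$, with $0<\zeta'<\zeta$. Then*
$$
\mathcal E=\max_{k\in\{1,2,\dots\}}\min\{1-\beta-k\zeta',\ 1-2\beta+k(\zeta-2\zeta')\}.
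$$

*Moreover, under (R2) and (7), $\mathrm{SHC}_T$ is asymptotically powerful for every $r>0$.*

Cases 1 and 2 show that the one-sample boundaries of Chan (2023) and Arias-Castro and Wang (2015) remain attainable when the baseline is unknown. Case 1 covers the simulation design of KGY, where $\nu(x)=2e^{-2x}$. Case 3 is the regime in which an interval rarely contains more than one event.

## 3 Discussion

### 3.1 Discreteness and calibration

When $Tu$ is polynomially large, even a small relative gap between $\Pr[p_t\le u]$ and $u$ can outweigh fluctuations of order $\sqrt{Tu}$. This is why we use (2). We make no claim about higher criticism of the unmodified p-values, and our proofs do not use the theorems of KGY.

The value $c_\alpha$ comes from a union bound and is conservative. Permutation is preferable when the groups share a censoring distribution. We have not studied finite-sample power numerically.

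### 3.2 Remaining cases

Our results locate the phase transitions but do not describe the power on the curves themselves. We have not determined the minimax boundary when $\omega_T$ tends to a positive constant, or for irregular baselines at logarithmic counts. The analysis is one-sided, and departures of both signs need a separate treatment.

## 4 Proofs

### Overview

The main step is Lemma 6. Whatever a one-sample test that knows the baseline gains in an interval, a screened hypergeometric test also gains, up to a logarithmic factor. The bound is linear, so it can be summed over intervals whose parameters differ. Theorem 2 follows from it, and Theorem 4 follows from Theorem 2. Theorem 3 uses a direct moderate deviations calculation.

### Asymptotic notation

The letters $c$ and $C$ denote positive constants independent of $T$ and $t$. Terms $o(1)$ are uniform in $t$, and "whp" means with probability tending to one. In the power analysis, $\mathcal F_t$ contains the data and the latent variables up to the end of interval $t$.

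### 4.1 Technical Lemmas

The first lemma is a form of the martingale inequality of Freedman (1975).

**Lemma 1.** *Let $Z_1,\dots,Z_T\in[0,1]$ be adapted to a filtration $(\mathcal G_t)$, and let $\bar Z=\sum_t\mathbb E[Z_t\mid\mathcal G_{t-1}]$. For $x>0$, each of the two events*
$$
\pm\Big(\sum_tZ_t-\bar Z\Big)>(1+2x)\sqrt{1+\bar Z}
$$
*has probability at most $|\mathcal D|e^{-x}$.*

*Proof.* For $|\theta|\le1$, convexity gives $\mathbb E[e^{\theta Z_t}\mid\mathcal G_{t-1}]\le\exp\{(\theta+\theta^2)\mathbb E[Z_t\mid\mathcal G_{t-1}]\}$. Hence $\exp\{\theta(\sum_tZ_t-\bar Z)-\theta^2\bar Z\}$ has mean at most one.

Fix a sign. Outside an event of probability $|\mathcal D|e^{-x}$, the signed deviation is at most $\theta\bar Z+x/\theta$ for every $\theta\in\mathcal D$. Choose $\theta\in\mathcal D$ with $\theta\le(1+\bar Z)^{-1/2}<2\theta$. ∎

For a pilot and a pair $(u,v)$, define under $H_1$

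$$
\Delta=\sum_t\mathbb E\big[\mathbf 1\{q_t\le v\}(\psi_t(u)-u)\mid\mathcal F_{t-1}\big],\qquad B=u\sum_t\Pr[q_t\le v\mid\mathcal F_{t-1}].
$$

**Lemma 2.** *Fix $\eta>0$. Suppose that whp some triple $(\hat\lambda,u,v)$ satisfies $\Delta\ge0$ and $\Delta^2\ge T^\eta(1+\Delta+B)$. Then $\mathrm{SHC}_T$ is asymptotically powerful.*

*Proof.* Apply Lemma 1 with $x=L$ to $\mathbf 1\{q_t\le v\}\psi_t(u)$ and to $u\mathbf 1\{q_t\le v\}$, for all triples simultaneously. Put $L'=1+2L$. Whp, the numerator in (4) is at least $\Delta-2L'\sqrt{1+\Delta+B}$, and $1+u|S|\le2L'(1+B)$. Thus
$$
\mathrm{SHC}_T\ge(T^{\eta/2}-2L')/\sqrt{2L'},
$$
which eventually exceeds $c_{1/T}=O(L)$. Theorem 1, whose proof uses only Lemma 1, controls the Type I error. ∎

The next lemma is standard; see Jacod and Shiryaev (2003, Chapter V) for part (a).

**Lemma 3.** *(a) Let $P_0,P_1$ be two laws of a sequence of $T$ observations. Let $h_t$ be the Hellinger distance between their conditional laws at step $t$. For $\eta\in(0,1)$,*
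$$
\mathrm{TV}(P_0,P_1)\le\sqrt\eta+P_0\Big[\sum_th_t^2>\eta\Big].
$$

*(b) Suppose $Q$ has density $\ell$ with respect to $P$, apart from a singular part of mass $\varsigma$. For $\gamma\in[1,2]$, the squared Hellinger distance between $P$ and $(1-\epsilon)P+\epsilon Q$ is at most $\epsilon^2+\varsigma+\epsilon^\gamma\mathbb E_P\ell^\gamma$.*

*Proof.* (a) Let $t^*$ be the last $t$ with $\sum_{i\le t}h_i^2\le\eta$. It is a stopping time, because $h_t$ is predictable. Let $\mathcal L_t$ be the likelihood ratio. Stopped at $t^*$, the process $\sqrt{\mathcal L_t}/\prod_{i\le t}(1-h_i^2/2)$ is a $P_0$-martingale. Hence $\mathbb E_0\sqrt{\mathcal L_{t^*}}\ge1-\eta/2$, and the stopped laws are within $\sqrt\eta$ in total variation. Adding $P_0[t^*<T]$ gives the claim.

(b) The quantity $(\sqrt{1-\epsilon+\epsilon\ell}-1)^2$ is at most $\epsilon^2$ where $\ell\le1$. Elsewhere it is at most $\min\{\epsilon\ell,(\epsilon\ell)^2\}\le(\epsilon\ell)^\gamma$. ∎

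We now control the risk sets and the pilots. Let $q_t^*$ denote (3) with $\lambda_t$ in place of $\hat\lambda_t$.

**Lemma 4.** *Assume (6), and either $\lambda=\bar\lambda$ or (7)–(9). The following hold whp.*

*(a) $a_t=(1+o(1))\bar a_t$. Also $b_t=(1+o(1))\bar b_t$ under $H_0$, and under $H_1$ if (7)–(8) hold or $\epsilon\sum_t(\lambda_t'-\lambda_t)\to0$.*

*(b) If $\bar\lambda$ is regular, there are a deterministic $d\le L$ and a fixed choice of pilot such that $\hat\lambda_t=1$ for $t\le d$, and for $t>d$*
$$
\hat\lambda_t\asymp\bar\lambda_t,\qquad n\Big(\sqrt{\hat\lambda_t}-\sqrt{\bar\lambda_t}\Big)^2=o(L).\tag{11}
$$

*(c) If $\lambda=\bar\lambda$ is regular and $\Lambda\ge T^\eta$ for a fixed $\eta>0$, this pilot satisfies, for all $t>d$ and $v\ge T^{-3}$,*
$$
\{q_t^*\le v\}\subset\{q_t\le\Lambda v\},\qquad\{q_t\le v\}\subset\{q_t^*\le\Lambda v\}.\tag{12}
$$

*Proof.* (a) Given $I$ and $\lambda$, the exit times within each group are i.i.d. By the Dvoretzky–Kiefer–Wolfowitz inequality, the risk sets are uniformly within $o(n)$ of their conditional means.

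By (6), $\sum_t\bar\lambda_t=O(1)$. Under (7)–(9), both $\lambda_t$ and $\lambda_t'$ equal $(1+o(1))\bar\lambda_t$, so the conditional means change by a factor $1+o(1)$. In general, the departures multiply the conditional mean of $b_t$ by a factor between $1-2\sum_{i\in I}(\lambda_i'-\lambda_i)$ and $1$. Markov's inequality completes the proof.

(b) Under (R2), take $d=0$ and a constant pilot within a factor two of $\bar\lambda_1$.

Under (R1), take a trailing pilot with $d\to\infty$, $d\le L$ and $d\omega\to0$. Sums below run over $t-d\le i<t$, and in this range $\lambda_i=(1+o(1))\bar\lambda_t$. We have
$$
(\hat\lambda_t-\bar\lambda_t)\sum a_i=\sum(X_i-a_i\lambda_i)+\sum a_i(\lambda_i-\bar\lambda_i)+\sum a_i(\bar\lambda_i-\bar\lambda_t).
$$

For $|\theta|\le1$, each increment of the first sum has conditional moment generating function at most $\exp(2\theta^2n\bar\lambda_t)$. Taking $|\theta|=\sqrt{L/(dn\bar\lambda_t)}$ bounds that sum in absolute value by $4\sqrt{dn\bar\lambda_tL}$, with probability at least $1-2T^{-2}$.

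The second sum vanishes if $\lambda=\bar\lambda$. Under (9), it equals $\sum a_i\tau\xi_i\sqrt{\bar\lambda_i/\bar m_i}+O(dL)$. The first term here is a sub-Gaussian martingale, and is $O(\sqrt{dn\bar\lambda_tL})$ with probability $1-O(T^{-2})$. By (8), $dL=o(d\sqrt{n\bar\lambda_tL})$.

The third sum is $O(d^2\omega\sqrt{n\bar\lambda_tL})$.

By (a), $\sum a_i\ge cdn$. A union bound over $t$ now gives $|\hat\lambda_t-\bar\lambda_t|=o(\sqrt{\bar\lambda_tL/n})$, which implies (11).

(c) Let $P_1,P_2$ be $\mathrm{Bin}(m_t,\lambda_t)$ and $\mathrm{Bin}(m_t,\hat\lambda_t)$, in either order. For fixed $\gamma>1$, a Taylor expansion for one Bernoulli trial and (11) give
$$
\log\mathbb E_{P_1}(dP_2/dP_1)^\gamma\le C_\gamma n\big(\sqrt{\hat\lambda_t}-\sqrt{\lambda_t}\big)^2=o(L).
$$
By Hölder's inequality, $P_1(E)\le v$ implies $P_2(E)\le T^{o(1)}v^{1-1/\gamma}\le T^{3/\gamma+o(1)}v$. Take $\gamma>3/\eta$, and let $E$ be an upper tail. ∎

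Lemmas 5–7 concern a single interval, so we drop the index $t$. Fix $a,b\ge1$ and $0<\lambda\le\lambda'\le1/2$. Let $P$ and $Q$ be the laws of $(X,Y)$ for $t\notin I$ and $t\in I$. The ratio $\ell=dQ/dP$ depends only on $Y$, and $\log\ell$ is affine and nondecreasing in $Y$. Put
$$
y_0=\lceil b\lambda'\rceil,\qquad D(y)=Q[Y\ge y]-P[Y\ge y].
$$
Since $\log\ell(b\lambda')=\mathbb E_Q\log\ell\ge0$, we have $\ell\ge1$ on $\{Y\ge y_0\}$. The constants in these three lemmas are absolute.

**Lemma 5.** *(a) $\mathbb E_P(1-\ell)_+^2\le CD(y_0)^2$.*

*(b) For an integer $y\ge y_0$, let $\pi_y(K)=P[Y\ge y\mid K]$. Then*
$$
Q[Y\ge y]-\mathbb E_Q\pi_y(K)\ge\frac{a}{em}D(y).
$$

*Proof.* (a) Write $\mu=b\lambda$ and $\mu'=b\lambda'$. If $\mu'\le1$, then $y_0=1$ and the left side equals $D(1)^2/P[Y=0]$. The claim follows from $P[Y=0]\ge4^{-\mu}\ge1/4$.

Now let $\mu'>1$. Subadditivity of the squared Hellinger distance over the $b$ trials gives
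$$
\mathbb E_P(1-\ell)_+^2\le\min\{1,4\mathbb E_P(1-\sqrt\ell)^2\}\le\min\{1,8(\mu'-\mu)^2/\mu'\}.
$$
On the other hand,
$$
D(y_0)=\int_\lambda^{\lambda'}\frac{y_0}{z}\Pr[\mathrm{Bin}(b,z)=y_0]\,dz.
$$
We use the bound $\Pr[\mathrm{Bin}(b,z)=y]\ge(8y)^{-1/2}\exp\{-b\,\mathrm{KL}(y/b\,\|\,z)\}$ for $0<y<b$ (Ash, 1965, Lemma 4.7.1). For $bz\in[\mu'-\sqrt{\mu'}/2,\mu']$,
$$
b\,\mathrm{KL}(y_0/b\,\|\,z)\le\frac{(y_0-bz)^2}{bz(1-z)}\le9.
$$
Since $y_0/z\ge b$ and $y_0\le2\mu'$, we obtain $D(y_0)\ge c\min\{1,(\mu'-\mu)/\sqrt{\mu'}\}$, which proves (a).

(b) The claim is trivial for $y>b$, so let $y\le b$. Consider $b$ independent trials, of which $j$ have success probability $\lambda'$ and the rest $\lambda$. Let $F(j)$ be the probability of at least $y$ successes, so that $D(y)=F(b)-F(0)$.

The value $\pi_y(K)$ is the probability that a uniformly chosen set of $b$ of the $m$ subjects contains at least $y$ failures. Hence $\mathbb E_Q\pi_y(K)=\mathbb EF(N)$, where $N\sim\mathrm{HyG}(m,b,b)$.

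We show that the increments $G_j=F(j+1)-F(j)$ are almost nondecreasing. For $0\le j\le b-2$, let $W$ count the successes in $b-2$ trials, of which $j$ have probability $\lambda'$ and the rest $\lambda$. Put $w_1=\Pr[W=y-2]$ and $w_2=\Pr[W=y-1]$. Then
$$
G_j=(\lambda'-\lambda)\{\lambda w_1+(1-\lambda)w_2\},\qquad G_{j+1}=(\lambda'-\lambda)\{\lambda'w_1+(1-\lambda')w_2\}.
$$
Each outcome with $y-1$ successes arises in $y-1$ ways by turning one failure into a success. Such a change multiplies the probability by at most $\lambda'/(1-\lambda')$. As $y\ge b\lambda'$,
$$
(y-1)w_2\le(b-y)\frac{\lambda'}{1-\lambda'}w_1\le yw_1.
$$
If $w_2\le w_1$, then $G_{j+1}\ge G_j$. Otherwise $G_j\le(\lambda'-\lambda)w_2$ and $w_2-w_1\le w_2/y$, so
$$
G_{j+1}\ge(1-\lambda'/y)G_j\ge(1-1/b)G_j.
$$
Therefore $G_j\ge e^{-1}G_i$ whenever $i\le j\le b-1$. Averaging gives $F(b)-F(j)\ge e^{-1}(1-j/b)D(y)$. Finally, $\mathbb E(1-N/b)=a/m$. ∎

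We compare the gain of the best one-sample test with the gain of a screened conditional test. These are, respectively,
$$
R(w)=\max\{\mathbb E_Qf-\mathbb E_Pf:\ 0\le f\le1,\ \mathbb E_Pf\le w\},
$$
$$
g(u,v)=\mathbb E_Q[\mathbf 1\{q^*\le v\}(\psi(u)-u)].
$$
Write $g_k(u)=\mathbb E_P[(\psi(u)-u)\ell\mid K=k]$. By the Neyman–Pearson lemma, $\psi(u)$ is the most powerful size-$u$ test given $K$. So $g_k$ is concave and vanishes at $0$ and $1$, and is therefore nonnegative. Also
$$
g(u,v)=\mathbb E_P[\mathbf 1\{q^*\le v\}g_K(u)].
$$
In particular, enlarging a screen never reduces the gain.

**Lemma 6.** *For an integer $J\ge1$ and $2^{-J}\le w\le1$,*
$$
R(w)\le C\,\frac ma\Big\{\sum_{j=1}^Jg\big(2^{-j},\min(1,2^jw)\big)+2^{-J}\Big\}.
$$

*Proof.* We first find a convex combination $f$ of indicators $\mathbf 1\{Y\ge y\}$ with $y\ge y_0$, such that $\mathbb E_Pf\le w$ and $\mathbb E_Qf-\mathbb E_Pf\ge cR(w)$.

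If $w\le P[Y\ge y_0]$, take the Neyman–Pearson test of size $w$. It attains $R(w)$ because $\ell\ge1$ on its support. Otherwise take $f=\mathbf 1\{Y\ge y_0\}$. By Lemma 5(a), $R(w)\le\mathbb E_P(1-\ell)_+\le CD(y_0)$.

Let $\pi(k)=\mathbb E_P[f\mid K=k]$. Lemma 5(b) and the conditional Neyman–Pearson lemma give
$$
c\,\frac amR(w)\le\mathbb E_Q[f-\pi(K)]\le\mathbb E_P\,g_K(\pi(K)).\tag{13}
$$

The function $\pi$ is nondecreasing, since the hypergeometric law increases stochastically with the number of draws. Also $\mathbb E_P\pi(K)\le w$. Suppose $2^{-j}<\pi(k)\le2^{1-j}$ for some $1\le j\le J$. Markov's inequality gives
$$
P[K\ge k]\le P[\pi(K)>2^{-j}]\le2^jw,
$$
and concavity gives $g_k(\pi(k))\le2g_k(2^{-j})$. These values of $k$ therefore contribute at most $2g(2^{-j},\min(1,2^jw))$ to the right side of (13).

If $\pi(k)\le2^{-J}$, monotonicity of $\psi$ in $u$ gives $g_k(\pi(k))\le g_k(2^{-J})+2^{-J}\mathbb E_P[\ell\mid K=k]$. These values contribute at most $g(2^{-J},1)+2^{-J}$. Since $2^Jw\ge1$, the lemma follows. ∎

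Put $\Phi(x,w)=x^2/(x+w)$. The next lemma is a version of the fact that a likelihood ratio threshold retains the Hellinger distance up to a logarithm (Pensia, Jog and Loh, 2024). We need a form that uses upper tails only.

**Lemma 7.** *For an integer $J\ge1$,*
$$
h^2\le C\sum_{j=0}^J\Phi(\epsilon R(2^{-j}),2^{-j})+2^{-J}.
$$

*Proof.* We have $h^2=\mathbb E_P(\sqrt{1+\epsilon(\ell-1)}-1)^2$. By Lemma 5(a), the event $\ell<1$ contributes at most
$$
\epsilon^2\mathbb E_P(1-\ell)_+^2\le C\epsilon^2R(1)^2\le2C\,\Phi(\epsilon R(1),1).
$$

Let $z(\cdot)$ be the decreasing rearrangement on $(0,1)$ of $\epsilon(\ell-1)_+$ under $P$, so that $\int_0^wz=\epsilon R(w)$. The remaining contribution is at most $\int_0^1\Phi(z,1)$.

On $[2^{-j},2^{1-j}]$ we have $z\le2^j\epsilon R(2^{-j})$. The integral over this range is therefore at most $\Phi(\epsilon R(2^{-j}),2^{-j})$. The integral over $(0,2^{-J})$ is at most $\epsilon R(2^{-J})$, and we conclude with $x\le\Phi(x,w)+w$. ∎

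### 4.2 Proof of Theorems

#### Proof of Theorem 1

Let $\mathcal G_{t-1}$ be generated by $K_t$ and by the data before interval $t$. Under the null, $Y_t$ is $\mathrm{HyG}(m_t,b_t,K_t)$ given $\mathcal G_{t-1}$.

The same holds under permutation. Once the labels of the subjects who have left are revealed, the remaining labels are uniformly distributed over the risk set.

In both cases $q_t$ is $\mathcal G_{t-1}$-measurable. Hence $Z_t=\mathbf 1\{q_t\le v\}\psi_t(u)$ has $\bar Z=u|S|$. Apply Lemma 1 with $x=\log(2|\mathcal D|^4/\alpha)$, and take a union bound over the $2|\mathcal D|^3$ triples. ∎

#### Proof of Theorem 2

Given the observed past, the two hypotheses differ only in the law of $Y_t$. Part 1 therefore follows from Lemma 3(a).

For part 2, let $J=\lceil2\log_2T\rceil$, and let $\Lambda$ be a power of two with $T^{\eta/8}\le\Lambda<2T^{\eta/8}$. Work on the event where the hypothesis on $\sum_th_t$ holds, $m_t/a_t\le2M$ for all $t$, and (12) holds. By Lemma 4 this event occurs whp.

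Let $R_t$ and $g_t$ be the functions above for the risk sets of interval $t$. They are zero if $b_t=0$. Define
$$
\mathcal R(w)=\epsilon\sum_{t>d}R_t(w),\qquad\Gamma=\max_{0\le j\le J}\Phi(\mathcal R(2^{-j}),T2^{-j}).
$$

*The one-sample gain is large.* The function $\sqrt{\Phi(x,w)}=\sqrt{x+w}-w/\sqrt{x+w}$ is concave in $x$, and $\Phi$ is homogeneous of degree one. Lemma 7 and Jensen's inequality give
$$
\sum_th_t\le C(J+1)\sqrt{T\Gamma}+\sqrt2\,d+1.
$$
Thus $\Gamma\ge cT^\eta/L^2$. Let $w$ attain the maximum defining $\Gamma$. Then $\mathcal R(w)\ge\Gamma$.

*A screened test retains this gain.* Sum Lemma 6 over $t>d$. The remainder $T2^{-J}$ is negligible, so there are $u=2^{-j}$ and $v=\min(1,w/u)$ with
$$
\epsilon\sum_{t>d}g_t(u,v)\ge c\,\mathcal R(w)/L.
$$
Use the pilot of Lemma 4, the threshold $u$, and the screening level $\hat v=\min(1,\Lambda v)$. The null component of the mixture contributes zero to $\Delta$. By (12) and $g_k\ge0$, we get $\Delta\ge c\,\mathcal R(w)/L$.

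*The screen retains few intervals.* If $\hat v=1$, then $B=uT\le\Lambda Tuv\le\Lambda Tw$.

If $\hat v<1$, only intervals with $t>d$ can pass the screen. By (12), they must have $q_t^*\le v'$, where $v'=\min(1,\Lambda^2v)$. This event has conditional probability at most $v'+\epsilon R_t(v')$. Since $v'$ is one of the points in the maximum defining $\Gamma$,
$$
\mathcal R(v')\le\Gamma+\sqrt{\Gamma Tv'}\le2\Gamma+Tv'.
$$
In both cases, $B\le2\Gamma+2\Lambda^2Tw$.

The ratio $\Delta^2/(1+\Delta+B)$ increases with $\Delta$. Combining the three steps, for large $T$ we obtain
$$
\frac{\Delta^2}{1+\Delta+B}\ge\frac{c\,\mathcal R(w)^2}{L^2\Lambda^2(\mathcal R(w)+Tw)}=\frac{c\,\Gamma}{L^2\Lambda^2}\ge T^{\eta/2}.
$$
Lemma 2 completes the proof. ∎

#### Proof of Theorem 3

Put
$$
\theta_U=\sqrt{\kappa r},\qquad\theta_V=\sqrt{(1-\kappa)r},\qquad s_U=\frac{\theta_U^2}{1+\tau^2},\qquad s=s_U+\theta_V^2.
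$$
Then $r-\rho_\tau(\beta)$ has the same sign as $s-\rho(\beta)/2$. We work on the events of Lemma 4.

*Powerlessness in part 1.* Suppose $s<\rho(\beta)/2$, and let $x=\tau\theta_U/(1+\tau^2)$. Then $x\le\sqrt s<1$. In addition to the data, reveal the variables
$$
\xi_t^+=\xi_t+x\sqrt{2L}\,\mathbf 1\{t\in I\}.
$$
This can only increase the total variation distance.

Let $P$ be the null law of $(\xi_t^+,X_t,Y_t)$ given the past, and let $Q$ be its law when $t\in I$. The unobserved past affects $Q$ only through $\delta_t$. By convexity of the squared Hellinger distance, it suffices to bound that distance uniformly over the values allowed in (7). The singular part of $Q$ lies on $\{\xi_t^+>3\sqrt{2L}\}$ and has mass $O(T^{-4})$.

Fix $\gamma\in(1,2]$. If $z,z'\to0$ and $z'/z\to1$, a Taylor expansion gives
$$
\log\mathbb E_{\mathrm{Bin}(N,z)}\Big(\frac{d\,\mathrm{Bin}(N,z')}{d\,\mathrm{Bin}(N,z)}\Big)^\gamma=(2+o(1))\gamma(\gamma-1)N(\sqrt{z'}-\sqrt z)^2.
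$$
Given $\xi_t^+$, the square-root hazards under $Q$ differ from those under $P$ by $-\varrho$ in Group $x$ and by $\sqrt{\delta_t}-\varrho$ in Group $y$, where $\varrho=\tau x\sqrt{L/(2\bar m_t)}$. Moreover,
$$
2\{a_t\varrho^2+b_t(\sqrt{\delta_t}-\varrho)^2\}=\{(\theta_U-\tau x)^2+\theta_V^2+o(1)\}L.
$$
The normal shift contributes a factor of at most $T^{\gamma(\gamma-1)x^2+o(1)}$ to $\mathbb E_P\ell^\gamma$. Since $x^2+(\theta_U-\tau x)^2=s_U$, we obtain $\mathbb E_P\ell^\gamma\le T^{\gamma(\gamma-1)s+o(1)}$.

Take $\gamma=\min\{2,(1-\sqrt{1-\beta})^{-1}\}$. Then $(\gamma\beta-1)/\{\gamma(\gamma-1)\}=\rho(\beta)/2$, so $\gamma(\gamma-1)s-\gamma\beta<-1$. By Lemma 3(b) and $\beta>1/2$, the sum of the squared Hellinger distances tends to zero. Lemma 3(a) shows that all tests are asymptotically powerless.

*Power in part 1.* Suppose $s>\rho(\beta)/2$. Let $P$ and $Q$ now be the laws of interval $t$ given $\mathcal F_{t-1}$, for $t\notin I$ and $t\in I$. Define
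$$
U=\frac{K_t-m_t\bar\lambda_t}{\sqrt{2Lm_t\bar\lambda_t}},\qquad V=\frac{Y_t-b_tK_t/m_t}{\sqrt{2L\bar\lambda_ta_tb_t/m_t}}.
$$
Given $\xi_t$, the mean of $(U,V)$ is $(\tau\xi_t/\sqrt{2L},0)+o(1)$ under $P$. Under $Q$ it is shifted by $(\theta_U,\theta_V)+o(1)$.

By (8), expanding the binomial moment generating functions gives, for fixed $z_1,z_2$,
$$
L^{-1}\log\mathbb E\big[e^{2L\{z_1(U-\mathbb EU)+z_2(V-\mathbb EV)\}}\big]=z_1^2+z_2^2+o(1),\tag{14}
$$
where all expectations are conditional on $\xi_t$. This is uniform in $t$, in $\xi_t$, and in the risk sets allowed by Lemma 4. By the Gärtner–Ellis theorem (Dembo and Zeitouni, 1998, Theorem 2.3.6), the centered vector obeys a large deviation principle with speed $L$ and rate $\|\cdot\|^2$. The resulting bounds are uniform, since they hold along every sequence of these parameters.

Set $\gamma=\max\{1,\min(2,s^{-1/2})\}$. Choose $u,v\in\mathcal D$ with $u\asymp T^{-\gamma^2\theta_V^2}$ and $v\asymp T^{-\gamma^2\theta_U^2}$, and use the pilot of Lemma 4. Fix a small $\varsigma>0$. By (11) and the same deviation principle for $\mathrm{Bin}(m_t,\hat\lambda_t)$, for $t>d$ and large $T$,
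$$
\{U>\gamma\theta_U+\varsigma\}\subset\{q_t\le v\}\subset\{U>\gamma\theta_U-\varsigma\}.
$$
Chernoff's bound, (14) and $\mathbb Ee^{z\xi_t}\le e^{z^2/2}$ now give
$$
P[q_t\le v]\le T^{-\gamma^2s_U+O(\varsigma)},\qquad Q[q_t\le v]\le T^{-(\gamma-1)^2s_U+O(\varsigma)}.\tag{15}
$$

The hypergeometric moment generating function is at most that of the corresponding binomial (Hoeffding, 1963, Theorem 4), so Bernstein's inequality applies to $p_t$. It shows that $p_t\le u$ for large $T$ when $U$ is bounded and $V>\gamma\theta_V+\varsigma$.

Restrict $\xi_t/\sqrt{2L}$ to within $\varsigma$ of $x'=(\gamma-1)\tau\theta_U/(1+\tau^2)$. This is inside the truncation range, because $x'\le(\gamma-1)\sqrt s\le1/2$. The restriction has probability at least $T^{-x'^2-O(\varsigma)}$. Apply the large deviation lower bound to the open set
$$
\{\gamma\theta_U+\varsigma<U<\gamma\theta_U+1,\ V>\gamma\theta_V+\varsigma\}.
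$$
Since $x'^2+\{(\gamma-1)\theta_U-\tau x'\}^2=(\gamma-1)^2s_U$, we obtain
$$
Q[q_t\le v,\ p_t\le u]\ge T^{-(\gamma-1)^2s-O(\varsigma)}.\tag{16}
$$

For small $\varsigma$, (15) shows that $uQ[q_t\le v]$ is negligible compared with (16). Since $\psi_t(u)=1$ when $p_t\le u$, it follows that
$$
\Delta\ge T^{1-\beta-(\gamma-1)^2s-O(\varsigma)},\qquad B\le T^{1-\gamma^2s+O(\varsigma)}+\Delta.
$$
By Lemma 2, it remains to check that
$$
1-\beta-(\gamma-1)^2s>\max\{0,(1-\gamma^2s)/2\}.
$$
There are three cases.

- If $s\le1/4$, the inequality reads $s>\beta-1/2$. It holds because $\rho(\beta)/2\ge\beta-1/2$.
- If $1/4<s<1$, it reads $\sqrt s>1-\sqrt{1-\beta}$. This is our hypothesis when $\beta\ge3/4$, and it follows from $\sqrt s>1/2$ otherwise.
- If $s\ge1$, it reads $\beta<1$.

*Part 2.* Repeat the power argument with $\tau=0$ and $v=1$, replacing $s_U$ by $0$ and $s$ by $\theta_V^2$. The bounds (15) are now trivial, and no property of the pilot is needed. For (16), use the set $\{|U-\theta_U|<1,\ V>\gamma\theta_V+\varsigma\}$. The resulting condition is $(1-\kappa)r>\rho(\beta)/2$, that is, $r>\rho_\infty(\beta)$.

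*Part 3.* Choose a finite $\tau$ with $r<\rho_\tau(\beta)$. Every baseline generated by (9) satisfies the stated bound, with $A=3\tau\sqrt{M}$. By part 1, the sum of the two error probabilities of any test, averaged over these baselines, is at least $1-o(1)$. The supremum is at least the average. ∎

#### Proof of Theorem 4

By Lemma 4, $b_t=(1+o(1))\bar b_t$ whp under both hypotheses. We estimate $h_t$ on this event and apply Theorem 2. Note that $\epsilon^2=o(1/T)$.

*Case 1.* Let $\mathcal E(x)$ be the minimum over $\gamma$ in the definition of $\mathcal E$. The binomial formula
$$
\mathbb E_P\ell^\gamma=\{\lambda_t'^\gamma\lambda_t^{1-\gamma}+(1-\lambda_t')^\gamma(1-\lambda_t)^{1-\gamma}\}^{b_t}\tag{17}
$$
gives $\min_{1\le\gamma\le2}\mathbb E_P(\epsilon\ell)^\gamma=T^{\mathcal E(t/T)-1+o(1)}$. Lemma 3(b) settles the case $\mathcal E<0$.

For the reverse bound, let $Z=\log(\epsilon\ell)$. Splitting according to whether $\ell\ge2$ gives
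$$
h_t^2\ge c\{\mathbb E_P\min(e^Z,e^{2Z})-4\epsilon^2\}.
$$
Let $\gamma$ attain the minimum above, and tilt $P$ by $e^{\gamma Z}$. The tilted mean of $Z$ is zero if $1<\gamma<2$, nonnegative if $\gamma=1$, and nonpositive if $\gamma=2$. In each case, the tilted mean of $(\gamma-1)Z_++(2-\gamma)Z_-$ is at most the tilted standard deviation of $Z$. That deviation is $O(\sqrt L)$, because $Z$ has bounded slope in $Y$ and the tilted $Y$ is binomial with mean $O(L)$. By Jensen's inequality,
$$
\mathbb E_P\min(e^Z,e^{2Z})=\mathbb E_P\,e^{\gamma Z-(\gamma-1)Z_+-(2-\gamma)Z_-}\ge e^{-O(\sqrt L)}\,\mathbb E_Pe^{\gamma Z}.
$$
If $\mathcal E>0$, continuity of $\mathcal E(\cdot)$ now gives $h_t^2\ge T^{-1+\mathcal E/2}$ for a positive fraction of the intervals.

*Case 2.* If $\vartheta<\beta$, choose $\gamma$ with $1/\beta<\gamma<\min(2,1/\vartheta)$. By (17), $\log\mathbb E_P\ell^\gamma=O(L^{\gamma\vartheta})=o(L)$, and Lemma 3(b) gives $\sum_th_t^2\to0$.

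If $\vartheta>\beta$, let $k=\lceil L/\log L\rceil$. Here $b_t\ge cT$, because $\sum_t\lambda_t=O(1)$ and $\mu_t\asymp1$. Stirling's formula gives $P[Y=k]=T^{-1+o(1)}$ and $Q[Y=k]=T^{\vartheta-1+o(1)}$. This single value of $Y$ yields $h_t^2\ge T^{\vartheta-\beta-1+o(1)}$.

*Case 3.* For fixed $k\ge1$, we have $P[Y=k]\asymp T^{-k\zeta}$ and $Q[Y=k]\asymp T^{-k\zeta'}$. The value $k$ contributes to $h_t^2$ an amount of order
$$
\min\{\epsilon T^{-k\zeta'},\ \epsilon^2T^{k(\zeta-2\zeta')}\}.
$$
The value $0$ contributes $O(\epsilon^2T^{-2\zeta'})$, which is of smaller order than the term $k=1$. Values above $k_0$ contribute $O(T^{-k_0\zeta'})$ in total, which is negligible for large fixed $k_0$. Hence $h_t^2\asymp T^{\mathcal E-1}$.

*The last assertion.* Under (R2) and (7), the event $\{Y\ge rL/4\}$ has $Q$-probability tending to one. Its $P$-probability is at most $\{4eb_t\lambda_t/(rL)\}^{rL/4}$, which is smaller than every fixed negative power of $T$. Hence $h_t^2\ge(1-o(1))T^{-\beta}$, and Theorem 2 applies because $\beta<1$. ∎
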